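\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{\vspace{-0.9cm}A Short Proof of Ando's Conjecture\\ for Large Connected Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ando conjectured that every cubic graph can be split into two isomorphic induced subgraphs. Das, Pokrovskiy and Sudakov confirmed this for large connected graphs, building on Thomassen's decomposition of cubic graphs into two forests of short paths. We give a short proof of their theorem from first principles. It needs no decomposition theorem, only a second moment estimate and two local recolourings.
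\end{abstract}

\section{Introduction} \label{sec:intro}

When the vertices of a graph are divided into two classes, how much control can one have over the subgraphs they induce? For cubic graphs, a first answer comes from a classical argument of Lov\'asz~\cite{Lov66}. If a vertex shares its colour with at least two neighbours, then changing its colour lowers the number of monochromatic edges. Repeating this, one reaches a two-colouring whose monochromatic components have at most two vertices.

It is harder to make the two classes resemble each other. Esperet, Mazzuoccolo and Tarsi~\cite{EMT17} showed that they can be given equal size if components on three vertices are allowed. Very recently, Mamleev and Shapko~\cite{MS26} and Hao, Luo and M\'a\v{c}ajov\'a~\cite{HLM26} settled a conjecture of Ban and Linial~\cite{BL16} by showing that, with components on at most two vertices, the sizes can be made to differ by at most two. The strongest resemblance one could ask for is the subject of a conjecture of Ando from the 1990s.

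\begin{conj}\label{conj:ando}
Every cubic graph has a vertex partition into two sets that induce isomorphic subgraphs.
\end{conj}

Abreu, Goedgebeur, Labbate and Mazzuoccolo~\cite{AGLM19} checked this by computer up to $32$ vertices, while Feinsilber~\cite{Fei26} showed that its analogue fails for $d$-regular graphs of even order when $d \ge 5$. The main result towards the conjecture is due to Das, Pokrovskiy and Sudakov~\cite{DPS20}.

\begin{theorem} \label{thm:main}
There is an $n_0$ such that every connected cubic graph on at least $n_0$ vertices has a vertex partition into two sets that induce isomorphic subgraphs.
\end{theorem}

Their proof starts from a substantial theorem of Thomassen~\cite{Tho99}, which splits the edges of a cubic graph into two forests of paths of length at most five. This yields a random bisection whose monochromatic components are paths on up to six vertices. The numbers of red and blue paths are then equalised, one length at a time, by a collection of gadgets called reducers.

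In this paper we give a simpler proof of Theorem~\ref{thm:main}, which relies on no earlier result. We retain the two-stage plan of~\cite{DPS20}, together with its key idea of making corrections in pairs of oppositely coloured balls, and simplify both stages. First, Thomassen's theorem is replaced by the colour-changing argument above, started from a uniformly random colouring. This leaves paths on at most three vertices, so that the error is described by just two integers. Second, we do not build gadgets with prescribed effects. We only show that the error lies in the group generated by the effects of local recolourings, and for this two constructions suffice.

Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from a statement about local recolourings, which is proved in Section~\ref{sec:reducers}. Section~\ref{sec:conclusion} contains some closing comments.

\vspace{0.35cm}
\noindent
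{\bf Notation.}\,
Graphs are finite and simple, and a \emph{colouring} makes each vertex red or blue. To \emph{flip} a vertex is to change its colour, and flipping every vertex gives the \emph{opposite} colouring. The ball $B_d(v)$ consists of the vertices within distance $d$ of $v$; in a cubic graph, $|B_d(v)| < 3 \cdot 2^d$. The path on $t$ vertices is $P_t$.

We identify a graph with the formal sum of its components, in the free abelian group generated by the isomorphism classes of connected graphs. The \emph{discrepancy} of a colouring $\varphi$ of $G$ is
\[ D(\varphi) = G[\text{red vertices}] - G[\text{blue vertices}], \]
so our aim is a colouring of discrepancy zero. Two elements of the group will be important:
\[ \alpha = P_3 + P_2 - 3P_1 \qquad \text{and} \qquad \beta = P_3 - 2P_2 + P_1. \]

\section{Proving the theorem} \label{sec:proof}

We first find a colouring whose discrepancy is a combination of $\alpha$ and $\beta$ with small coefficients, and then cancel this discrepancy inside a family of disjoint balls.

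\subsection{Flipping a random colouring} \label{sec:random}

In a coloured graph, call $(u,w)$ a \emph{mirror pair of radius $d$} if some isomorphism from $G[B_d(u)]$ to $G[B_d(w)]$ sends $u$ to $w$ and sends every vertex to one of the other colour.

\begin{prop} \label{prop:random}
Let $d \in \mathbb{N}$ and $\varepsilon > 0$. If $n$ is large enough, every cubic graph $G$ on $n$ vertices has a colouring $\varphi$ with the following properties.
\begin{itemize}
	\item[(a)] Every monochromatic component is $P_1$, $P_2$ or $P_3$.
	\item[(b)] $D(\varphi) = a \alpha + b \beta$ for some integers $a,b$ with $|a| + |b| \le \varepsilon n$.
	\item[(c)] There are at least $2^{-2d-3} n$ mirror pairs of radius $d$, all of whose balls are pairwise disjoint.
\end{itemize}
\end{prop}

The proof flips vertices in rounds along independent sets, as Conley and Tamuz~\cite{CT19} do for Borel graphs. It also uses the fact that a flip passes a defect on to at most one neighbour, which is exploited in~\cite{HLM26,MS26} as well.

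\begin{proof}
Let $\eta = \min\{\varepsilon/14,\, 4^{-d}/120\}$. Given a colouring, let $m(v)$ be the number of neighbours of $v$ that share its colour, and call $v$ \emph{bad} if $m(v) \ge 2$.

Partition $V(G)$ greedily into four independent sets, and colour $G$ uniformly at random. As long as the \emph{expected} number of bad vertices exceeds $\eta n$, perform the following round: take one of the four sets in which the expected number of bad vertices exceeds $\eta n/4$, and flip all its bad vertices. The choice of set thus does not depend on the random outcome. Since the set is independent, each flip lowers the number of monochromatic edges by at least one. The expected number of these edges is initially $3n/4$, so we stop after $T \le 3/\eta$ rounds. The colour of a vertex $v$ is now determined by the initial colours on $B_T(v)$, and opposite initial colourings lead to opposite outcomes.

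\medskip

We claim that the outcome is nearly symmetric in the two colours. Suppose that, for each vertex $v$, the variable $Z_v \in \{-1,0,1\}$ is determined by the resulting colours on $B_d(v)$ and changes sign when they are all flipped. Then $\mathbb{E}[Z_v] = 0$, and $Z_u$ and $Z_v$ are independent whenever $u \notin B_{2d+2T}(v)$. Hence
\begin{equation} \label{eq:moment}
\mathbb{E} \Big| \sum_v Z_v \Big| \le \Big( \sum_{u,v} \mathbb{E}[Z_u Z_v] \Big)^{1/2} \le \big( 3 \cdot 2^{2d+2T} n \big)^{1/2} = O(\sqrt{n}),
\end{equation}
where implicit constants depend only on $d$ and $\varepsilon$. In particular, if $\Delta$ is the number of red vertices minus the number of blue vertices, then $\mathbb{E}|\Delta| = O(\sqrt n)$.

Next, fix a maximal set $S$ of vertices at pairwise distances greater than $2d$, so that $|S| \ge n/(3 \cdot 4^d)$. The \emph{type} of $v \in S$ is the isomorphism class of the coloured graph $G[B_d(v)]$ rooted at $v$. There are boundedly many types. By~\eqref{eq:moment}, with $Z_v = 0$ outside $S$, the expected absolute difference between the numbers of vertices of a given type and of its opposite type is $O(\sqrt n)$. We can therefore group $S$ into mirror pairs, leaving $O(\sqrt n)$ vertices unpaired in expectation. (If a type is its own opposite, we pair its vertices with one another.) For large $n$, we may thus fix an outcome in which
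\[ \#\{\text{bad vertices}\} + |\Delta| + \#\{\text{unpaired vertices of } S\} \le 2 \eta n. \]

\medskip

To obtain (a), consider $\Phi = \sum_v \max\{m(v) - 1, 0\}$, which is at most $4 \eta n$. A monochromatic component other than $P_1$, $P_2$ or $P_3$ contains either a vertex $v$ with $m(v) = 3$, or adjacent vertices $v,w$ with $m(v) = m(w) = 2$. In both cases flipping $v$ lowers $\Phi$. Indeed, in the first case the term of $v$ drops and no term rises. In the second, the terms of $v$ and $w$ both drop, while only one term can rise, and by at most one. So (a) holds after at most $4\eta n$ flips; let $\varphi$ be the colouring reached. Each flip spoils at most one mirror pair, so at least $|S|/2 - 5 \eta n \ge 2^{-2d-3} n$ pairs survive, giving (c).

\medskip

Finally, write $D(\varphi) = c_1 P_1 + c_2 P_2 + c_3 P_3$. As $n$ is even, $\varphi$ has $\Delta = 2a$ for some integer $a$. Each flip changed $\Delta$ by two, so $|a| \le 5 \eta n$, and we also have $|c_3| \le \Phi \le 4 \eta n$. A monochromatic $P_t$ sends $t+2$ edges to the other colour class, so counting vertices and edges between the classes gives
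\[ c_1 + 2c_2 + 3c_3 = 2a \qquad \text{and} \qquad 3c_1 + 4c_2 + 5c_3 = 0. \]
Thus $c_1 = c_3 - 4a$ and $c_2 = 3a - 2c_3$; that is, $D(\varphi) = a \alpha + (c_3 - a) \beta$. Since $|a| + |c_3 - a| \le 14 \eta n$, this proves (b).
\end{proof}

\subsection{Cancelling the discrepancy} \label{sec:correction}

Our corrections will be local recolourings whose effect does not depend on their surroundings.

\begin{definition}[Move] \label{def:move}
Let $v$ be a vertex of a cubic graph $G$. A formal sum $\gamma$ is a \emph{move at $v$} if there are colourings $\psi$ and $\psi'$ of $B_{25}(v)$ such that, however the rest of $G$ is coloured, replacing $\psi$ with $\psi'$ adds $\gamma$ to the discrepancy. We write $L(v)$ for the group generated by the moves at $v$.
\end{definition}

If $\gamma$ is a move at $v$, then so is $-\gamma$. Moreover, all moves belong to one finite set $\Gamma$, independent of $G$ and $v$. To see this, colour the vertices at distance $26$ from $v$ red and those further away blue; then only components inside $B_{26}(v)$ can change. The one further fact we need is proved in Section~\ref{sec:reducers}.

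\begin{prop} \label{prop:moves}
If $G$ is a connected cubic graph with at least $3 \cdot 2^{20}$ vertices, then $\alpha, \beta \in L(v)$ for every vertex $v$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\Gamma$ is finite, there is an absolute constant $K$ such that, whenever $\alpha$ and $\beta$ lie in the group generated by a set $M \subseteq \Gamma$ with $M = -M$, each is a sum of at most $K$ terms from $M$. Let $G$ be a connected cubic graph on $n$ vertices, with $n$ large, and take $\varphi$ from Proposition~\ref{prop:random} with $d = 28$ and $\varepsilon = 2^{-59-|\Gamma|}/K$.

Among the mirror pairs $(u_i,w_i)$ from (c), there are at least $2^{-59-|\Gamma|} n = K \varepsilon n$ for which the vertices $u_i$ all have the same set $M$ of moves. By (b) and Proposition~\ref{prop:moves}, $-D(\varphi)$ is a sum of at most $K \varepsilon n$ terms from $M$. After relabelling the pairs, we therefore have
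\[ D(\varphi) + \gamma_1 + \dots + \gamma_s = 0, \]
where $\gamma_i$ is a move at $u_i$, given by colourings $\psi_i$ and $\psi_i'$ of $B_{25}(u_i)$.

For each $i \le s$, recolour $B_{25}(u_i)$ with $\psi_i$, and recolour $B_{25}(w_i)$ so that the isomorphism of the mirror pair still reverses colours. We claim that this does not change the discrepancy. Let $U_i$ and $W_i$ be the unions of the monochromatic components of $\varphi$ that meet $B_{26}(u_i)$ and $B_{26}(w_i)$ respectively. By (a), these sets lie in $B_{28}(u_i)$ and $B_{28}(w_i)$, so they are all disjoint, and the isomorphism maps $U_i$ onto $W_i$. An edge leaving one of these sets has ends of different colours under $\varphi$, and neither end is recoloured. Thus, both before and after the recolouring, $U_i$ and $W_i$ are unions of monochromatic components, and their contributions to the discrepancy cancel. All other components are unchanged, proving the claim.

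Now replace $\psi_i$ with $\psi_i'$ on $B_{25}(u_i)$, for $i = 1, \dots, s$ in turn. This adds $\gamma_1 + \dots + \gamma_s$ to the discrepancy, which becomes zero.
\end{proof}

\section{Constructing moves} \label{sec:reducers}

It remains to prove Proposition~\ref{prop:moves}. Fix $G$ and $v$, write $L = L(v)$, and set
\[ \beta_k = P_{k+1} - P_k - P_2 + P_1, \]
so that $\beta_1 = 0$ and $\beta_2 = \beta$.

\subsection{Paths on three vertices} \label{sec:three}

Our first construction surrounds a short blue path with red vertices, and then flips part of the path.

\begin{lemma} \label{lem:three}
Let $xyz$ be an induced path in $B_{23}(v)$, let $N$ be the set of vertices outside the path with a neighbour on it, and let $y' \in N$ be the third neighbour of $y$.
\begin{itemize}
	\item[(i)] If $y'$ has at most one neighbour in $N$, then $\alpha + \beta_k \in L$, where $k \le 5$ is the order of the component of $G[N]$ containing $y'$.
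	\item[(ii)] If no component of $G[N]$ sends edges to both $x$ and $z$, then $\beta \in L$.
\end{itemize}
\end{lemma}

\begin{proof}
Colour $N$ red and the rest of $B_{25}(v)$ blue. Flipping a set $X \subseteq \{x,y,z\}$ affects only components inside $N \cup \{x,y,z\}$, and gives the move
\[ \mu(X) = \big( G[N \cup X] - G[N] \big) + \big( P_3 - G[\{x,y,z\} \setminus X] \big). \]

The graph $G[N]$ has at most five vertices and maximum degree at most two. In (i), the component of $y'$ is therefore a path with $y'$ as an end, and so
\[ \mu(\{y\}) = (P_{k+1} - P_k) + (P_3 - 2P_1) = \alpha + \beta_k. \]

In (ii), the non-adjacent vertices $x$ and $z$ attach to different components of $G[N]$, so that $G[N \cup \{x\}] + G[N \cup \{z\}] = G[N \cup \{x,z\}] + G[N]$. Whatever the red components are, they thus cancel in
\[ \mu(\{x\}) + \mu(\{z\}) - \mu(\{x,z\}) = 2(P_3 - P_2) - (P_3 - P_1) = \beta. \qedhere \]
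\end{proof}

If $G$ has girth at least six, then $N$ consists of five independent vertices, and Lemma~\ref{lem:three} already proves Proposition~\ref{prop:moves}.

\subsection{Graphs with short cycles} \label{sec:general}

Our second construction takes advantage of a triangle or four-cycle lying along an induced path. The exchange of colours in its proof comes from~\cite[Lemma 3.2]{DPS20}.

\begin{lemma} \label{lem:cycle}
Let $p_1 p_2 \dots p_{10}$ be an induced path in $B_{22}(v)$, and let $j \in \{4,5\}$. If a vertex $r$ outside the path is adjacent to $p_3$ and $p_j$ but not to $p_1$, then $\alpha, \beta \in L$.
\end{lemma}

\begin{proof}
Given $1 \le k \le 5$, colour $p_2, p_3$ and $p_{j+1}, \dots, p_{j+k}$ red, and the rest of $B_{25}(v)$ blue. Now exchange the colours of $p_3$ and $p_j$. Whichever of the two is blue has the same blue neighbours, namely $r$ and, if $j = 5$, also $p_4$. The blue graph is therefore unchanged up to isomorphism, while the red components $P_2 + P_k$ become $P_1 + P_{k+1}$. Hence $\beta_k \in L$ for all $k \le 5$, and in particular $\beta \in L$.

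To obtain $\alpha$, it now suffices to find a path to which Lemma~\ref{lem:three}(i) applies. If $r$ is adjacent to $p_4$, take $p_2 p_3 p_4$; then $y' = r$ has the two neighbours $p_3, p_4$ outside $N$. Otherwise take $r p_3 p_4$; then $y' = p_2$ has the two neighbours $p_1, p_3$ outside $N$.
\end{proof}

Following~\cite{DPS20}, we look for these configurations along a geodesic. The shortcut and the rerouted path at the end of the proof are also borrowed from that paper.

\begin{proof}[Proof of Proposition~\ref{prop:moves}]
Since $G$ is connected and $|B_{20}(v)| < 3 \cdot 2^{20}$, there is a shortest path $q_0 q_1 \dots q_{21}$ from $q_0 = v$ to a vertex at distance $21$. This path is induced, so for $2 \le i \le 15$ the vertex $q_i$ has a unique neighbour $r_i$ outside it. Suppose that $r_i = r_j$ for some $i < j$. As the path is shortest, $j \le i+2$ and $r_i$ is not adjacent to $q_{i-2}$, so Lemma~\ref{lem:cycle} applies to $q_{i-2} \dots q_{i+7}$. We may thus assume that $r_2, \dots, r_{15}$ are distinct.

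For $4 \le i \le 13$, consider Lemma~\ref{lem:three} for the path $q_{i-1} q_i q_{i+1}$. Here
\[ N = \{q_{i-2}, r_{i-1}, r_i, r_{i+1}, q_{i+2}\}, \]
and $q_{i-2}$ and $q_{i+2}$ are isolated in $G[N]$. If $r_{i-1}$ and $r_{i+1}$ lie in different components of $G[N]$, then both parts of the lemma apply, with $k \le 2$. Then $L$ contains $\beta$ and one of $\alpha$ and $\alpha + \beta$, and we are done. Call $i$ \emph{linked} if $r_i$ is adjacent to both $r_{i-1}$ and $r_{i+1}$. We may now assume that, for each $4 \le i \le 13$, either $i$ is linked or $r_{i-1} r_{i+1}$ is an edge.

One of $4$, $6$ and $8$ is linked, since otherwise $q_3 r_3 r_5 r_7 r_9 q_9$ would be a path of length five between vertices at distance six. Moreover, if $4 \le i \le 12$ is linked, then the neighbours of $r_i$ are $q_i$, $r_{i-1}$ and $r_{i+1}$, so $r_i r_{i+2}$ is not an edge and $i+1$ is linked too. Hence $8$, $9$ and $10$ are all linked. It follows that $r_7 r_8 r_9 q_9 q_{10} \dots q_{15}$ is an induced path, and that $r_{10}$ is adjacent to its third and fifth vertices but not to its first. Lemma~\ref{lem:cycle} completes the proof.
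\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

We end by noting where the two hypotheses of Theorem~\ref{thm:main} enter the argument.

\paragraph{Connectivity}

This was used only to find a geodesic of length $21$ starting at a given vertex. The proof therefore applies to every sufficiently large cubic graph whose components each have at least $3 \cdot 2^{20}$ vertices.

\paragraph{Small graphs}

The value of $n_0$ is very large, since we need many balls of the same type, and the argument gives no information on Conjecture~\ref{conj:ando} for small graphs. By the calculation at the end of Section~\ref{sec:random}, the colourings found in~\cite{HLM26,MS26} have discrepancy $0$ or $\pm(\alpha - \beta)$, for cubic graphs of every order. However, they need not come with any mirror pairs. It would be interesting to find a way of cancelling this last term without them.

\end{document}
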